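\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Bulk and edge energies of two-dimensional Ising spin glasses:
a proof with a power-law remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the mean ground-state energy of the $L\times L$ Ising spin
glass with Gaussian couplings equals $e_\infty L^2$ on the torus,
$e_\infty L^2+sL$ on the cylinder, and $e_\infty L^2+2sL$ on the free square,
up to a remainder $O(L^{7/8}\ln L)$. The constants $e_\infty$ and $s>0$ are
the same in all three geometries. The main step is a bound on domain walls:
with high probability, any two ground states of a region of size $L$, under
arbitrary boundary conditions, differ by at most $O(L^{3/4}\ln L)$
macroscopic walls. No scaling or uniqueness hypothesis is used. The results
extend to symmetric sub-Gaussian couplings with a bounded density. They do
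not cover bimodal couplings, and the remainder is larger than the one that
scaling theory predicts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ground states of the two-dimensional Edwards-Anderson Ising spin
glass\cite{ea} can be computed by matching methods,\cite{bieche,barahona}
so the size dependence of their energy is known numerically to high
precision. Campbell, Hartmann, and Katzgraber\cite{chk} (CHK) studied
$L\times L$ samples that are periodic along two axes (ppbc), one axis
(pfbc), or neither (ffbc). For Gaussian couplings they fitted the mean
energy with a common bulk term, an edge term proportional to the length of
free boundary, and smaller terms. In the periodic geometries the latter
include a term of order $L^\theta$, where $\theta$ is the stiffness
exponent; see also Ref.~\onlinecite{bkm}. Later computations\cite{kw} give
$\theta=-0.2793(3)$.

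Such fits assume that the edge energy exists, that it is the same for ffbc
and pfbc, and that the torus has no term of order $L$. The standard proof of
the thermodynamic limit gives none of this. It bounds each cut bond
separately and leaves an error of order $L$, as large as the edge term
itself. Contucci and Graffi\cite{cg} bounded the surface pressure for free
and periodic boundaries and estimated it at high temperature. Wang, Zhu, and
Chueng proved convergence of the free-to-fixed surface term in the Dobrushin
regime\cite{wzc1} and for strips of fixed width,\cite{wzc2} and they list
the low-temperature Gaussian problem as open. We know of no published
remainder smaller than $O(L)$ at zero temperature.

Here we prove the bulk and edge terms with a remainder $O(L^{7/8}\ln L)$. The
difficulty is to show that two distant boundaries do not interact at order
$L$. They can interact only through domain walls that run from one to the
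other. Newman and Stein\cite{ns} excluded multiple walls between
infinite-volume ground states of the periodic metastate, and Arguin
{\em et al.}\cite{adns} proved a related uniqueness theorem in the half
plane. These arguments give no rate. We need a polynomial bound that holds
for all boundary conditions at once.

The idea is as follows. If $N$ long walls can be created cheaply, then by
symmetry so can $N$ walls that cross them. In the plane the resulting
crossings, of order $N^2$ in number, produce as many independent directions
along which the energy is almost flat. Weak noise in the couplings would
then lower the energy by more than it can on average.

Several tools are borrowed. We use the Edmonds-Johnson
theorem,\cite{ej} and we count dimensions through tight cuts in the manner
of Edmonds, Lov\'asz, and Pulleyblank.\cite{elp} Probing near-optimal states
with independent noise is familiar from Gaussian fields.\cite{cdd,ota}
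Exchanging regions between two configurations underlies Houdayer's cluster
move.\cite{houdayer} The cost of reversing a line of couplings is bounded as
in the argument of Aizenman and Fisher and of Newman and
Stein,\cite{answ} combined with an entropy bound on selection
bias.\cite{rz}

Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:scaling} derives the dependence of the energy on the length
of a sample from the bound on walls. The three geometries are treated in
Secs.~\ref{sec:pp}--\ref{sec:ff}. The bound on walls is proved in
Sec.~\ref{sec:walls}, and Sec.~\ref{sec:concl} concludes.

\section{Model and Results}
\label{sec:model}

The Hamiltonian is ${\cal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j$. For a
configuration $\tau$ and a bond $e=\langle i,j\rangle$, write
$\tau_e=\tau_i\tau_j$ and $J\cdot\tau=\sum_eJ_e\tau_e$. On a finite graph
$G$ put
\begin{equation}
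F_G(J)=\max_\tau J\cdot\tau ,\qquad E(G)=-\E F_G(J).
\end{equation}
Thus $E(G)$ is the disorder-averaged ground-state energy.

The couplings are independent and identically distributed. Their law is
symmetric, has a density bounded by $\rho$, and satisfies
$\E e^{tJ}\le e^{J_0^2t^2/2}$ for all $t$. The Gaussian law is an example.
The letters $C$ and $c$ denote positive constants that depend only on this
law unless stated otherwise. We take all sizes large, since bounded sizes
can be absorbed into $C$. Set
\begin{equation}
\phi_L=L^{7/8}\ln L .
\end{equation}

\medskip\noindent{\bf Theorem 1.}
{\em There are constants $e_\infty$ and $s$ such that the mean ground-state
energies of the $L\times L$ samples satisfy
\begin{align}
E_L^{\rm pp}&=e_\infty L^2+O(\phi_L),\label{eq:pp}\\
E_L^{\rm pf}&=e_\infty L^2+sL+O(\phi_L),\label{eq:pf}\\
E_L^{\rm ff}&=e_\infty L^2+2sL+O(\phi_L).\label{eq:ff}
\end{align}
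Moreover $0\le 2s\le|e_\infty|$, and $s>0$ for Gaussian couplings.}
\medskip

The plaquettes form the dual lattice, on which we measure distances in the
maximum norm. Each bond is identified with the dual edge that crosses it.
For two configurations let
\begin{equation}
Z(\tau,\tau')=\{e:\tau_e\ne\tau'_e\}.
\end{equation}
This set has even degree at every plaquette. A {\em wall} is a path of
plaquettes whose edges lie in $Z$. Paths are called {\em disjoint} if they
share no edge.

A configuration on a rectangle $R$ is {\em locally optimal} if its energy
cannot be lowered while the spins on the perimeter of $R$ are held fixed.
The restriction to $R$ of a ground state of any larger sample has this
property.

\medskip\noindent{\bf Theorem 2.}
{\em Fix $0<\lambda\le1$, and let $R$ be a rectangle with sides at most $L$.
With probability at least $1-CL^{-2}$, every two locally optimal
configurations on $R$ have at most $CL^{3/4}\ln L$ disjoint walls whose
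endpoints are at distance $\lambda L$ or more. Here $C$ also depends on
$\lambda$.}
\medskip

Counting edges alone would give a bound of order $L$.

We use one standard concentration inequality. If $f$ depends on $n$
couplings and is $\ell$-Lipschitz in each, then
\begin{equation}
\E\,e^{t(f-\E f)}\le e^{J_0^2\ell^2nt^2}.
\label{eq:conc}
\end{equation}
For $n=1$, symmetrization with an independent copy $J'$ bounds the left side
by $\E\cosh[t\ell(J-J')]$. The general case follows by integrating out one
coupling at a time.

\section{Scaling with the Length}
\label{sec:scaling}

Let $P_a$ and $C_a$ be the path and the cycle on $a$ sites. Consider
$G=X\times Y$, where $X$ is a path or a cycle and $Y$ is $P_n$ or $C_n$. A
{\em column} is a copy of $Y$, and a {\em layer} consists of the $n$ bonds
between two consecutive columns.

Take two layers $A_1$ and $A_2$. There is one stretch of columns between
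them if $X$ is a path, and there are two if $X$ is a cycle. For
$\alpha,\beta\in\{0,1\}$, let $G_{\alpha\beta}$ be $G$ with $A_1$ deleted if
$\alpha=0$ and $A_2$ deleted if $\beta=0$. Write $F_{\alpha\beta}$ for
$F_{G_{\alpha\beta}}$.

\medskip\noindent{\bf Lemma 1.}
{\em If each stretch has at least $n/8$ columns, then}
\begin{equation}
|E(G_{11})+E(G_{00})-E(G_{10})-E(G_{01})|\le C\phi_n .
\end{equation}

{\em Proof.} Let $\tau$ and $\tau'$ be ground states of $G_{\alpha\beta}$
and $G_{\alpha'\beta'}$ for the same couplings, and put
$q_i=\tau_i\tau'_i$. In each stretch fix a band of $m=\lceil n/8\rceil$
consecutive columns, numbered $1,\dots,m$ from the side of $A_1$.

{\em Step 1: few walls span a band.} Regard the bonds on the border of a
band as dual edges leading to its exterior. By the even degrees, the part of
$Z=Z(\tau,\tau')$ in the band splits into disjoint cycles and paths with
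both ends in the exterior. Call such a path {\em spanning} if one end edge
is in column $1$ and the other is in column $m$. Let $N\le n$ be the number
of spanning paths. Each contains a wall whose endpoints are at distance at
least $m-2\ge n/10$.

If $Y=P_n$, the band is a rectangle on which $\tau$ and $\tau'$ are locally
optimal, and Theorem 2 applies. If $Y=C_n$, stop each wall when it first
reaches distance $\lceil n/10\rceil$ from its start. It then avoids at least
one of two fixed, opposite rows of plaquettes. Cutting the band along either
row gives a rectangle to which Theorem 2 applies. In both cases
\begin{equation}
\E N\le Cn^{3/4}\ln n .
\label{eq:EN}
\end{equation}

{\em Step 2: exchange.} Let $Z'\subset Z$ consist of the nonspanning paths
with an end in column $m$, together with the edge that each spanning path
has in column $m$. Then $Z'$ agrees with $Z$ in column $m$ and is empty in
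column $1$. It has odd degree at exactly $N$ plaquettes, all between columns
$m-1$ and $m$.

Choose a subset $\Sigma$ of the layer between these two columns with odd
degree at the same plaquettes. For $Y=P_n$ this is always possible. For
$Y=C_n$ it requires $N$ to be even. That holds because column $m$ is a cycle
and so contains an even number of bonds of $Z$, while each nonspanning path
uses zero or two of them.

The symmetric difference $Z'\triangle\Sigma$ has even degree at every
plaquette and misses column $1$. It is therefore the set $\{e:g_e=-1\}$ for
a configuration $g$ on the band with $g=1$ in column $1$. In column $m$ we
have $g=\pm q$. Replacing $\Sigma$ by its complement in the layer reverses
this sign, so we may assume $g=q$ there. Do this in each band, and extend
$g$ by $1$ on the side of $A_1$ and by $q$ on the side of $A_2$.

Let $\hat\epsilon_e=-1$ on the sets $\Sigma$ and $\hat\epsilon_e=1$
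elsewhere. For every bond of a band,
\begin{equation}
\hat\epsilon_e\,[(g\tau)_e+(g\tau')_e]=\tau_e+\tau'_e .
\end{equation}
Indeed both sides vanish if $e\in Z$, and $\hat\epsilon_eg_e=1$ otherwise.
Outside the bands, the pair $(g\tau,g\tau')$ equals $(\tau,\tau')$ on the
side of $A_1$ and $(\tau',\tau)$ on the side of $A_2$. Using it as a pair of
trial states gives
\begin{equation}
F_{\alpha\beta}(J)+F_{\alpha'\beta'}(J)\le
F_{\alpha\beta'}(\hat\epsilon J)+F_{\alpha'\beta}(\hat\epsilon J).
\label{eq:swap}
\end{equation}

{\em Step 3: cost of the reversed couplings.} For a fixed sign pattern
$\epsilon$ on the last layers of the bands, let $k(\epsilon)$ be its number
of sign changes along these layers. Put
$f=F_{\alpha\beta'}+F_{\alpha'\beta}$ and
$D_\epsilon=f(\epsilon J)-f(J)$. Condition on all couplings outside these
layers. Then $D_\epsilon$ has mean zero by symmetry, and it is $4$-Lipschitz
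in each of at most $2n$ couplings. By Eq.~(\ref{eq:conc}),
$\E e^{tD_\epsilon}\le e^{Cnt^2}$.

At most $4(2n)^k$ patterns have $k$ sign changes, so
$\sum_\epsilon(4n)^{-k(\epsilon)}\le8$. For the disorder-dependent pattern
$\hat\epsilon$ and any $t>0$, Jensen's inequality gives
\begin{align}
t\,\E D_{\hat\epsilon}-\ln(4n)\,\E k(\hat\epsilon)
&\le\ln\sum_\epsilon(4n)^{-k(\epsilon)}\,\E e^{tD_\epsilon}\nonumber\\
&\le\ln8+Cnt^2 .
\end{align}
The number $k(\hat\epsilon)$ is the sum of $N$ over the bands. Using
Eq.~(\ref{eq:EN}) and optimizing over $t$, we obtain
$\E D_{\hat\epsilon}\le C\phi_n$. Now average Eq.~(\ref{eq:swap}), once for
the pair $G_{11},G_{00}$ and once for the pair $G_{10},G_{01}$.
\hfill$\square$

\medskip\noindent{\bf Lemma 2.}
{\em For $Y=P_n$ or $C_n$ there are numbers $\gamma(Y)$ and $\kappa(Y)$ such
that, uniformly for $a\ge n/2$,}
\begin{align}
E(P_a\times Y)&=\gamma(Y)a+\kappa(Y)+O(\phi_n),\label{eq:open}\\
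E(C_a\times Y)&=\gamma(Y)a+O(\phi_n).\label{eq:closed}
\end{align}

{\em Proof.} Write $E_a=E(P_a\times Y)$. Joining two strips cannot raise the
energy, since one of them may be reversed. Hence $E_a$ is subadditive and
$\gamma=\lim E_a/a$ exists.

Let $m=\lceil n/8\rceil$. Apply Lemma 1 to $X=P_{a+m+b}$, with the layers
placed after columns $a$ and $a+m$. This gives
\begin{equation}
E_{a+m+b}-E_{m+b}=E_{a+m}-E_m+O(\phi_n)
\end{equation}
for all $a,b\ge1$. Average over $b=a,2a,\dots,ja$ and let $j\to\infty$. The
left side telescopes and tends to $\gamma a$. This proves
Eq.~(\ref{eq:open}) for all lengths at least $m$, with
$\kappa=E_m-\gamma m$.

Next apply Lemma 1 to $X=C_a$ with two opposite layers:
\begin{equation}
E(C_a\times Y)=2E_a-E_{\lfloor a/2\rfloor}-E_{\lceil a/2\rceil}+O(\phi_n).
\end{equation}
On inserting Eq.~(\ref{eq:open}), the terms in $\kappa$ cancel.
\hfill$\square$

\medskip
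In the next three sections $E^{xy}(a,b)$ is the mean energy of an
$a\times b$ sample, with boundary condition $x$ along the first axis and $y$
along the second. For $a,b\in[L,2L]$, Lemma 2 applies along both axes.

\section{Fully periodic samples (ppbc)}
\label{sec:pp}

Let $e(a,b)=E^{\rm pp}(a,b)/(ab)$. By Eq.~(\ref{eq:closed}), this equals
both $\gamma(C_b)/b$ and $\gamma(C_a)/a$ up to $O(\phi_L/L^2)$. The first
expression does not depend on $a$, and the second does not depend on $b$.
For $L\le L'\le2L$, passing from $(L,L)$ to $(L',L')$ through $(L',L)$ gives
\begin{equation}
|e(L',L')-e(L,L)|\le C\phi_L/L^2 .
\end{equation}
These errors are summable over successive doublings of $L$. Hence $e(L,L)$
has a limit $e_\infty$, from which it differs by $O(\phi_L/L^2)$. This is
Eq.~(\ref{eq:pp}).

\section{Cylindrical samples (pfbc)}
\label{sec:pf}

Let $s(a,b)=[E^{\rm fp}(a,b)-E^{\rm pp}(a,b)]/b$. Lemma 2, applied along
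each axis in turn, gives
\begin{align}
s(a,b)&=\kappa(C_b)/b+O(\phi_L/L)\nonumber\\
&=\gamma(P_a)-\gamma(C_a)+O(\phi_L/L).
\end{align}
As before, $|s(L',L')-s(L,L)|\le C\phi_L/L$ for $L\le L'\le2L$. Since
$\phi_L/L$ decays as a power of $L$, these errors are again summable. Thus
$s(L,L)=s+O(\phi_L/L)$ for a constant $s$, which proves Eq.~(\ref{eq:pf}).

To bound $s$ from above, use the ground state of the torus as a trial state
on the cylinder. All $2L^2$ bonds of the torus have the same mean energy, so
$E_L^{\rm pf}\le[1-1/(2L)]E_L^{\rm pp}$. Hence $2s\le|e_\infty|$.

For the lower bound, start from the ground state of the cylinder and add the
missing layer, whose mean energy is then zero. In every second row, flip the
spin at one fixed end of the new bond whenever this lowers the energy. These
spins are not adjacent, so the gains add. The new bond is unsatisfied with
probability $1/2$, independently of the magnitudes of the couplings. With
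four independent couplings $J_1,\dots,J_4$ we obtain
\begin{equation}
s\ge\tfrac12\,\E\max\{|J_1|-|J_2|-|J_3|-|J_4|,\,0\}.
\end{equation}
This is nonnegative, and it is positive for the Gaussian law.

\section{Samples with four free edges (ffbc)}
\label{sec:ff}

The part of the energy not accounted for by bulk and edges is
\begin{equation}
h(a,b)=E^{\rm ff}-E^{\rm fp}-E^{\rm pf}+E^{\rm pp}.
\end{equation}
By Lemma 2, it equals both $\kappa(P_b)-\kappa(C_b)$ and
$\kappa(P_a)-\kappa(C_a)$ up to $O(\phi_L)$. Therefore
$|h(L',L')-h(L,L)|\le C\phi_L$ for $L\le L'\le2L$. Summing over successive
halvings of $L$ gives $h(L,L)=O(\phi_L)$. Equation~(\ref{eq:ff}) follows,
and Theorem 1 is reduced to Theorem 2.

The coefficient of $1/L$ in the energy per spin, called ${\cal B}$ by CHK,
is thus $2s$. Their Gaussian fit\cite{chk} corresponds to
$e_\infty\approx-1.3148$ and $2s\approx0.994$, in agreement with the bounds
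above.

\section{Number of Domain Walls}
\label{sec:walls}

We now prove Theorem 2. Let $B$ be a square box with $n$ bonds and free
boundaries. Its dual graph $B^*$ has a vertex for each plaquette and one
exterior vertex $\infty$. The {\em excess energy} of a configuration in $B$
is
\begin{equation}
x_B(\tau)=F_B(J)-\sum_{e\in B}J_e\tau_e\ge0 .
\end{equation}
We view configurations as vectors $(\tau_e)\in\mathbb{R}^n$. A {\em trail}
is a walk with no repeated edge.

\subsection{Crossings give flat directions}

\noindent{\bf Lemma 3.}
{\em Let $\tau^1,\dots,\tau^4$ be configurations on $B$ with average
$\bar\tau$. Let $\Gamma_i$ be disjoint closed trails through $\infty$ in
$Z(\tau^1,\tau^2)$. Let $\Gamma'_j$ be disjoint paths in $Z(\tau^3,\tau^4)$,
each leading from a plaquette to $\infty$. Suppose that $k$ pairs
$(\Gamma_i,\Gamma'_j)$ have a plaquette in common. Then there is a subspace
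${\cal U}\subset\mathbb{R}^n$ of dimension at least $k/16$ such that
$\bar\tau+u$ is a convex combination of configurations whenever
$u\in{\cal U}$ and $\|u\|_\infty\le1/6$.}

\medskip
{\em Proof. Step 1: the polytope.} Subdivide each edge $e$ of $B^*$ at its
midpoint into halves $e^+$ and $e^-$. Represent a configuration $\tau$ by
the edge set $M(\tau)$ that contains $e^+$ if $\tau_e=1$ and $e^-$ if
$\tau_e=-1$. Let $T$ be the set of vertices of odd degree in $M(\tau)$. It
does not depend on $\tau$, and it contains all midpoints.

A {\em $T$-join} is an edge set whose odd-degree vertices are exactly $T$.
Every $T$-join contains one half of each edge, and the parity conditions at
the plaquettes say that the corresponding signs come from a spin
configuration. So the $T$-joins are precisely the sets $M(\tau)$.

Call a vertex set $D$ {\em odd} if $\infty\notin D$ and $|D\cap T|$ is odd.
Let $\delta D$ be the set of edges leaving $D$, and write $x(\delta D)$ for
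the sum of a vector $x$ over it. Every $T$-join has an odd number of edges
in $\delta D$. The Edmonds-Johnson theorem\cite{ej} states that a
nonnegative vector $x$ with
\begin{equation}
x(\delta D)\ge1\quad\mbox{for all odd }D
\label{eq:ej}
\end{equation}
dominates a convex combination of indicator vectors of $T$-joins. If also
$x(e^+)+x(e^-)=1$ for every $e$, then $x$ equals that combination, since the
two have the same total.

Put $M_a=M(\tau^a)$, and let $\bar x$ be the average of the four indicator
vectors. Call an odd set $D$ {\em tight} if each $M_a$ has exactly one edge
in $\delta D$. Then $\bar x(\delta D)=1$ for tight sets, and
$\bar x(\delta D)\ge3/2$ for all other odd sets. Each midpoint by itself is
a tight set.

Let $\Omega$ be the set of edges belonging to some but not all of the $M_a$.
Let ${\cal V}$ be the space of vectors $v$ supported on $\Omega$ with
$v(\delta D)=0$ for all tight $D$. If $v\in{\cal V}$ and
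$\|v\|_\infty\le1/12$, then $\bar x+v\ge\frac23\bar x$, because
$\bar x\ge1/4$ on $\Omega$. Hence $\bar x+v$ satisfies Eq.~(\ref{eq:ej}) and
the equalities at the midpoints, and it is a convex combination of
$T$-joins.

The linear map $x\mapsto[x(e^+)-x(e^-)]_e$ sends $M(\tau)$ to $\tau$. On
${\cal V}$ it doubles the maximum norm. We take ${\cal U}$ to be the image
of ${\cal V}$, so it remains to show that $\dim{\cal V}\ge k/16$.

{\em Step 2: nested constraints suffice.} Say that two sets {\em overlap} if
they intersect and neither contains the other. Let $D$ and $D'$ be
overlapping tight sets. One of the pairs $(D\cap D',D\cup D')$ and
$(D\setminus D',D'\setminus D)$ consists of odd sets; call it $(D_1,D_2)$.
For either pair, the vector
\begin{equation}
{\bf 1}_{\delta D}+{\bf 1}_{\delta D'}
-{\bf 1}_{\delta D_1}-{\bf 1}_{\delta D_2}
\end{equation}
is nonnegative. Its product with $\bar x$ is at most $2-1-1=0$. Thus $D_1$
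and $D_2$ are tight, and the vector vanishes on $\Omega$.

Let ${\cal L}$ be a maximal family of pairwise nonoverlapping tight sets.
Suppose that $v$ is supported on $\Omega$ and that $v(\delta D)=0$ for all
$D\in{\cal L}$. We claim that $v\in{\cal V}$, and use induction on the
number of members of ${\cal L}$ that a tight set $D$ overlaps. If there are
none, then $D\in{\cal L}$.

Otherwise choose such a member $D'$ and form $D_1,D_2$, neither of which
overlaps $D'$. A member of ${\cal L}$ that does not overlap $D$ overlaps
neither $D$ nor $D'$. It therefore lies in one of $D\cap D'$,
$D\setminus D'$, $D'\setminus D$, or contains $D\cup D'$, or is disjoint
from $D\cup D'$. In no case does it overlap $D_1$ or $D_2$. The induction
hypothesis applies to both sets, and
$v(\delta D)=v(\delta D_1)+v(\delta D_2)-v(\delta D')=0$.

{\em Step 3: contraction.} The maximal members of ${\cal L}$ have no vertex
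in common, and they cover all midpoints. In the graph with edge set
$\Omega$, contract each of them to a vertex and delete the edges inside it.
Call the result $H$.

Let $v$ be a vector on the edges of $H$ whose sum vanishes at each
contracted vertex $D$. We extend it to an element of ${\cal V}$. Each edge
$f\in\Omega\cap\delta D$ is the only edge in $\delta D$ of some $M_{a(f)}$.
On the edges inside $D$, set
\begin{equation}
v=\sum_{f\in\Omega\cap\delta D}v_f\,{\bf 1}_{M_{a(f)}} .
\end{equation}
The right side reproduces $v$ on $\delta D$. Since $\sum_fv_f=0$, it
vanishes off $\Omega$ and has sum zero over $\delta D_1$ for every tight
$D_1\subset D$. By Step 2, the extension lies in ${\cal V}$.

Every edge of $\Omega$ belongs to some $M_a\triangle M_b$, which has even
degrees. So no vertex of $H$ has degree one. Let $w$ be the number of
vertices other than $\infty$ with degree at least three. There is one
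variable per edge of $H$, and at most one constraint per nonisolated vertex
other than $\infty$. Therefore
\begin{equation}
\dim{\cal V}\ge\tfrac12\,[w+\deg_H(\infty)] .
\label{eq:dim}
\end{equation}

{\em Step 4: counting.} The $\Gamma_i$ and $\Gamma'_j$ give trails in $H$.
Each $\Gamma_i$ uses two edges at every vertex other than $\infty$ that it
visits, and each $\Gamma'_j$ uses at least one. A contracted vertex has at
most two edges of $M_1\triangle M_2$ and two of $M_3\triangle M_4$. An
uncontracted plaquette has at most four edges. Thus each vertex other than
$\infty$ is shared by at most eight pairs $(\Gamma_i,\Gamma'_j)$. Each edge
is shared by at most one pair.

Take one of the $k$ pairs and follow $\Gamma'_j$ toward $\infty$ from a
common vertex. At a common vertex of degree two, $\Gamma_i$ also contains
the next edge of $\Gamma'_j$. We therefore reach either a common vertex
other than $\infty$ of degree at least three, or a common edge at $\infty$.
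Hence $k\le8w+\deg_H(\infty)$, and Eq.~(\ref{eq:dim}) completes the proof.
\hfill$\square$

\subsection{Flat directions cost energy}

For a set ${\cal A}$ of pairs of configurations on $B$, chosen independently
of $J$, define
\begin{equation}
\Delta({\cal A})=\min_{(\tau,\tau')\in{\cal A}}[x_B(\tau)+x_B(\tau')] ,
\end{equation}
with $\Delta=+\infty$ if ${\cal A}$ is empty.

\medskip\noindent{\bf Lemma 4.}
{\em Suppose that every $(\tau^1,\tau^2)\in{\cal P}$ and every
$(\tau^3,\tau^4)\in{\cal Q}$ together satisfy the hypothesis of Lemma 3 with
at least $k\ge1$ meeting pairs. Then}
\begin{equation}
k^2\le Cn\ln n\;\E[\Delta({\cal P})+\Delta({\cal Q})] .
\label{eq:cost}
\end{equation}

{\em Proof.} We may assume that both sets are nonempty. Let $\xi$ be a
standard Gaussian vector on the bonds, independent of $J$. As a function of
a single coupling, $F_B$ has the form $|J_e-y|+y'$. The second derivative of
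$t\mapsto\E|J_e+t-y|$ is at most $2\rho$. Adding the noise one bond at a
time therefore gives
\begin{equation}
\E F_B(J+t\xi)-\E F_B(J)\le\rho nt^2 .
\label{eq:upper}
\end{equation}

Given $J$, choose minimizing pairs in ${\cal P}$ and ${\cal Q}$, and apply
Lemma 3. Then $J\cdot\bar\tau=F_B(J)-\eta$, where
$\eta=[\Delta({\cal P})+\Delta({\cal Q})]/4$. Let $\Pi$ be the orthogonal
projection onto ${\cal U}$, and put $u=\Pi\xi/(6\|\Pi\xi\|_\infty)$.

Both $\bar\tau-u$ and $\bar\tau+u$ are convex combinations of
configurations. The first fact gives $J\cdot u\ge-\eta$. The second then
gives
\begin{equation}
F_B(J+t\xi)\ge F_B(J)-2\eta+t\,\xi\cdot\bar\tau+t\,\xi\cdot u .
\label{eq:lower}
\end{equation}
Average over $\xi$, which removes the term $\xi\cdot\bar\tau$. We have
$(\E_\xi\|\Pi\xi\|_2)^2\ge(2/\pi)\dim{\cal U}$. Each coordinate of $\Pi\xi$
has variance at most one, so $\E_\xi\|\Pi\xi\|_\infty\le\sqrt{2\ln2n}$. By
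the Cauchy-Schwarz inequality,
\begin{equation}
\E_\xi\,\xi\cdot u\ge
\frac{(\E_\xi\|\Pi\xi\|_2)^2}{6\,\E_\xi\|\Pi\xi\|_\infty}
\ge\frac{ck}{\sqrt{\ln n}} .
\end{equation}
Equations~(\ref{eq:upper}) and (\ref{eq:lower}) now yield
$ckt/\sqrt{\ln n}\le2\E\eta+\rho nt^2$ for every $t>0$. Optimizing over $t$
proves Eq.~(\ref{eq:cost}).
\hfill$\square$

\subsection{Two families that must cross}

Let $S(z,r)$ be the square of plaquettes within distance $r$ of $z$, and put
$K=200^2$. For a given pair of configurations, let $N(z,r)$ be the largest
number of disjoint walls from $S(z,r)$ to the complement of $S(z,40r)$.

Let $r\ge K$ be a power of $K$. A {\em marked box} of scale $r$ is the box
formed by a square $S(z,2r)$, together with plaquettes $p\in S(z,r)$ and
$p'$ with $|p'-z|=2r$. Its {\em cells} $U$ and $U'$ are the parts of the
square within distance $r/K$ of $p$ and of $p'$. For an integer $M\ge1$ we
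define two sets of pairs of configurations on this box.

A pair belongs to ${\cal Q}_M$ if its set $Z$ contains $M$ disjoint paths in
$B^*$ that start in $U$ and end with an edge from $U'$ to $\infty$.

A pair belongs to ${\cal P}_M$ if its set $Z$ contains disjoint closed
trails through $\infty$ such that every path of plaquettes from $U$ to $U'$
in the box meets at least $M$ of them.

By construction, ${\cal P}_M$ and ${\cal Q}_M$ satisfy the hypothesis of
Lemma 4 with $k=M^2$. Two marked boxes are {\em congruent} if they are
related by a lattice translation and a rotation through a multiple of
$90^\circ$.

\medskip\noindent{\bf Lemma 5.}
{\em Let $r\ge K$ be a power of $K$, and put $N=N(z,r)$. Suppose that
\begin{equation}
N(y,r/K)\le N/200\quad\mbox{for all }y\in S(z,40r).
\label{eq:regular}
\end{equation}
Then $S(z,40r)$ contains two congruent marked boxes of scale $r$ such that,
for all $1\le M\le cN$, the pair belongs to ${\cal Q}_M$ in the first and to
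${\cal P}_M$ in the second. Here $c>0$ is an absolute constant.}

\medskip
{\em Proof.} Fix $N$ disjoint walls as in the definition of $N(z,r)$. A
bounded number of cells covers $S(z,r)$ and the outermost plaquettes of
$S(z,2r)$. Hence at least $cN$ of the walls start in one cell $U$ and first
leave $S(z,2r)$ from one cell $U'$. This gives the first marked box. Its
displacement $d=p'-p$ satisfies $r\le|d|\le3r$.

Let $d^\perp$ be $d$ rotated through $90^\circ$. Traverse the square with
corners $z\pm6d\pm6d^\perp$ in $48$ steps, each equal to $\pm d$ or
$\pm d^\perp$. Every point $y$ at which a step starts satisfies
$4r<|y-z|\le36r$. For each step, from $y$ to $y'$, place a congruent copy of
the marked box with $p$ at $y$ and $p'$ at $y'$. The copy lies in $S(y,3r)$,
and hence in the annulus $S(z,40r)\setminus S(z,r)$.

In each copy choose a path from $y$ to $y'$ that meets as few of the $N$
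walls as possible. The copies are convex, so the $48$ paths join into a
closed walk that winds once around the annulus. This walk meets all $N$
walls. Thus in some copy, every path from $y$ to $y'$ meets at least $N/48$
walls.

A wall that meets $S(y,r/K)$ also leaves $S(y,40r/K)$, because its diameter
exceeds $39r$. By Eq.~(\ref{eq:regular}), at most $N/200$ of the walls meet
either given cell of this copy. A path between the two cells can be extended
inside them to a path from $y$ to $y'$. It therefore meets at least
$N/48-N/100\ge N/96$ walls.

Every wall has both endpoints outside the copy. Those that enter it thus
become closed trails through $\infty$ in its dual graph, as ${\cal P}_M$
requires.
\hfill$\square$

\subsection{Proof of Theorem 2}

Let $\Lambda$ be the rectangle of sites within distance $3L$ of $R$, with
fresh couplings outside $R$. Extend every locally optimal $\tau$ to
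$\Lambda$ by using a ground state $\omega$ of $\Lambda$ outside $R$.

Replacing the interior spins of $R$ by those of $\omega$ cannot lower the
energy of $\tau$. The result differs from $\omega$ only on the perimeter of
$R$. So $\tau$ lies within $CL\max_e|J_e|$ of the ground-state energy of
$\Lambda$. Inserting into $\tau$ the ground state of a box
$B\subset\Lambda$ affects only $B$ and the $O(L)$ bonds that leave it. It
follows that $x_B(\tau)\le CL\max_e|J_e|$.

With probability at least $1-L^{-2}$ we have
$\max_e|J_e|\le C\sqrt{\ln L}$. On this event, for all locally optimal
$\tau,\tau'$ and all boxes $B\subset\Lambda$,
\begin{equation}
x_B(\tau)+x_B(\tau')\le W,\qquad W=C_0L\sqrt{\ln L},
\label{eq:budget}
\end{equation}
provided $C_0$ is large.

For each scale $r$ put $M_r=\lceil C_1(r^2W\ln L)^{1/4}\rceil$. A marked box
of scale $r$ has $O(r^2)$ bonds. If $C_1$ is large, Lemma 4 shows that at
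least one of the sets ${\cal P}_{M_r}$ and ${\cal Q}_{M_r}$ has
$\E\Delta\ge2W$. Call it the {\em expensive} set. The law of the couplings
is invariant under congruences, so we can make the same choice in all
congruent marked boxes.

For a nonempty set, $\Delta$ is $4$-Lipschitz in each of $O(L^2)$ couplings.
By Eq.~(\ref{eq:conc}), the expensive set has $\Delta\le W$ with probability
at most $e^{-cW^2/L^2}$. This is at most $L^{-7}$ for large $C_0$, and
$\Lambda$ contains $O(L^5)$ marked boxes. Together with
Eq.~(\ref{eq:budget}), this shows that with probability at least
$1-CL^{-2}$, no pair of locally optimal configurations belongs to the
expensive set of any marked box. We work on this event from now on.

Fix such a pair and a plaquette $z_0$ of $R$. Let $r_0$ be the largest power
of $K$ with $41r_0<\lambda L$, and start from $(z,r)=(z_0,r_0)$. As long as
$r\ge K$ and Eq.~(\ref{eq:regular}) fails at some $y$, replace $(z,r)$ by
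$(y,r/K)$. Since $K=200^2$, each replacement increases $N(z,r)/\sqrt r$. The
center moves by less than $41r_0$ in total, so all squares involved stay in
$\Lambda$.

If the procedure stops at $r=1$, then $N(z,1)\le12$. Otherwise Lemma 5
applies and forces $cN(z,r)<M_r$, since the pair would else belong to an
expensive set in one of the two boxes. In both cases
$N(z,r)/\sqrt r\le C(W\ln L)^{1/4}$. Therefore
\begin{equation}
N(z_0,r_0)\le C\sqrt{r_0}\,(W\ln L)^{1/4}\le CL^{3/4}(\ln L)^{3/8}.
\end{equation}
A number of squares $S(z_0,r_0)$ depending only on $\lambda$ covers $R$. A
wall that starts in one of them and ends at distance at least $\lambda L$
from its start leaves $S(z_0,40r_0)$. Summing over the squares proves
Theorem 2, and with it Theorem 1.
\hfill$\square$

\section{Conclusions}
\label{sec:concl}

For Gaussian couplings, the first two terms of the size dependence fitted by
CHK are now established in all three geometries. The edge energy exists and
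is positive, it is the same on the cylinder and on the square, and the torus
has no term of order $L$. In each case the energy per spin agrees with its
bulk and edge terms to within $O(L^{-9/8}\ln L)$. The proof also shows how
the remainder is controlled by walls: $N$ walls between two boundaries let
them exchange an energy of order at most $\sqrt{LN\ln L}$, and $N$ is of
order at most $L^{3/4}\ln L$.

Two parts of the picture of CHK remain unproved. First, their data indicate
a remainder of order $L^\theta$ on the torus and a constant corner term on
the square. Our exponent $7/8$ is too large to resolve either. Second, the
bimodal model is not covered. The bounded density enters in
Eq.~(\ref{eq:upper}), and that bound fails for $\pm J$ couplings, where
noise splits the degenerate ground states at first order.

\end{document}
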